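\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\fin}{\hspace*{\fill}$\square$\vspace*{2mm}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\m{\setminus}
\def\SL{{\rm SL}}

\begin{document}

\title{Atypical values of polynomials with isomorphic fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 5$ we construct a polynomial function $\bC^n\to\bC$ without critical points whose fibres are all isomorphic as algebraic varieties, and which is not a locally trivial topological fibration. Every finite set with at least two elements is the bifurcation set of such a polynomial. In these dimensions, therefore, no invariant of the fibres detects the atypical values, whereas in two variables the Euler characteristic does. The proof rests on a uniqueness theorem for affine plane bundles over punctured surfaces.
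\end{abstract}

\maketitle

\section{Introduction}

Let $f:\bC^n\to\bC$ be a non-constant polynomial. The values near which $f$ fails to be a topologically trivial fibration are called \textit{atypical}, and they form a finite set $B(f)$, the \textit{bifurcation set}. A regular value can be atypical when $n\ge 2$. In Broughton's example $z+z^2v$, see \cite{Br}, this can be read off from the fibres themselves, since only the fibre over $0$ is disconnected.

In two variables the fibres always carry this information. By Suzuki \cite{Su} and H\`a and L\^e \cite{HL}, a regular value is atypical exactly when the Euler characteristic of its fibre differs from the generic one. Parusi\'nski \cite{Pa} and Siersma and Tib\u ar \cite{ST} obtained results of the same kind in more variables, for polynomials with isolated singularities at infinity. For mappings $\bC^{n+1}\to\bC^n$, Gurjar asked whether constant Betti numbers of the regular fibres imply topological triviality. This led Joi\c ta and Tib\u ar \cite{JT} to a criterion which combines the Betti numbers with a non-vanishing condition at infinity. For functions, Fantini and Raibaut \cite{FR} study motivic and non-archimedean invariants of the family. We refer to \cite{EH} for a recent survey.

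Any extension of the two-variable criterion to arbitrary polynomial functions, with whatever invariant in place of the Euler characteristic, requires a positive answer to the following question.

\smallskip
\noindent
\textit{If a polynomial $f:\bC^n\to\bC$ has no critical points and all its fibres are isomorphic, is $f$ a locally trivial fibration?}
\smallskip

With ``diffeomorphic'' in place of ``isomorphic'', this is the polynomial case of the problem studied by Meigniez \cite{Me}, who proved that a surjective submersion whose fibres are all diffeomorphic to $\bR^k$ is a fibre bundle. The stronger hypothesis has more evidence in its favour. A proper holomorphic submersion with isomorphic fibres is holomorphically locally trivial, by Fischer and Grauert \cite{FG}. An affine morphism with isomorphic fibres becomes trivial after a dominant \'etale base change, by Kraft and Russell \cite{KR}. A polynomial on $\bC^3$ with general fibre $\bC^2$ is a coordinate, by Kaliman \cite{Ka}. As far as we know, the question has remained open in both forms for every $n\ge3$.

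We answer it negatively for all $n\ge5$. For instance, the fibres of
\begin{equation}\label{eq:example}
 f(x,y,z,v,s)=x+(1-x^2)(4z^3-3z)+x^2\bigl(z+z^2v+(x^2-1)y\bigr)
\end{equation}
in $\bC^5$ are smooth and pairwise isomorphic as algebraic varieties, and yet $B(f)=\{1,-1\}$. Theorem \ref{t:main} shows that every finite set with at least two elements arises in this way. The polynomial does not involve $s$. In four variables its fibres already have the same homotopy type, see Corollary \ref{c:invariants}. We do not settle the question for $n=3$ and $n=4$.

The construction makes two degenerations cancel. The surfaces $h(z)+x+x^2w=t$, modelled on the equations of Koras and Russell \cite{KoR}, lose a divisor class when $t$ reaches a critical value of $h$. A copy of Broughton's polynomial creates a new divisor class at the same value. The main difficulty is to make this cancellation hold for the varieties and not only for their homology.

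To this end we present each fibre as an affine plane bundle over an affine surface with finitely many points removed (Proposition \ref{p:fibre}). Theorem \ref{t:unique} says that the total space of such a bundle, if it is ``admissible'', depends only on the punctured surface. Its proof builds on Danielewski's fibre product argument \cite{Da, Fi} and on an affineness argument of Dubouloz and Finston \cite{DF}. The surface changes at the atypical values. However, like the surfaces of Gizatullin and Danilov \cite{GD}, it is also fibred over $\bP^1$, and this second fibration has the same shape for all values. Proposition \ref{p:common} uses it to build one variety $W$ which is an admissible bundle over two given surfaces $Y$ and $Y'$, punctured along a finite set $P$. The argument is summarized by the diagram:
\[
\begin{array}{ccccccccc}
f^{-1}(t) & & \cong & & W & & \cong & & f^{-1}(t')\\
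 & \searrow & & \swarrow & & \searrow & & \swarrow & \\
 & & Y\m P & & & & Y'\m P & &
\end{array}
\]

\section{Affine bundles over punctured surfaces}\label{s:bundles}

Varieties, morphisms and bundles are algebraic over $\bC$ unless otherwise stated. In this section $Y$ is a smooth irreducible affine surface with canonical bundle $K$. We fix a finite subset $P\subset Y$ and set $Y^\circ:=Y\m P$.

\subsection{Affine bundles and their local classes}\label{ss:classes}

An \textit{affine bundle} of rank $k$ is a Zariski locally trivial bundle with fibre $\bC^k$ whose transition functions are affine-linear in the fibre. The linear parts of the transition functions define a vector bundle $V$. The affine bundle is a torsor under $V$, and such torsors are classified by the first cohomology group of $V$.

A vector bundle $V$ on $Y^\circ$ extends to $Y$, because reflexive sheaves on a smooth surface are locally free. Since $Y$ is affine, the local cohomology sequence gives:
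\begin{equation}\label{eq:local}
 H^1(Y^\circ,V)\cong\bigoplus_{p\in P}H^2_p(V).
\end{equation}
We denote by $T(V,\alpha)$ the total space of the torsor with class $\alpha=(\alpha_p)_{p\in P}$. The isomorphism \eqref{eq:local} also holds on affine neighbourhoods of $p$. Hence $\alpha_p=0$ if and only if the torsor has a section over some punctured neighbourhood of $p$.

Let $E_p:=H^2_p(\cO_Y)$ and let $\xi,\eta$ be local parameters at $p$. We recall that every element of $E_p$ is killed by a power of the maximal ideal, and that the socle of $E_p$ is spanned by the \v Cech class $[1/\xi\eta]$. In particular, every nonzero element of $E_p$ has a multiple equal to $[1/\xi\eta]$.

The next lemma is due to Dubouloz and Finston \cite{DF} in the case of the punctured plane.

\begin{lemma}\label{l:affine}
Let $L$ be a line bundle on $Y$, and let $\gamma\in H^1(Y^\circ,L)$ satisfy $\gamma_p\ne0$ for all $p\in P$. Then $T(L,\gamma)$ is an affine variety.
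\end{lemma}

\begin{proof}
It suffices to show that the morphism $T(L,\gamma)\to Y$ is affine. This is clear over $Y^\circ$, so let $p\in P$. We choose an affine neighbourhood $U$ of $p$ such that $U\cap P=\{p\}$, the bundle $L$ is trivial on $U$, the functions $\xi,\eta$ are regular on $U$ with no other common zero, and $b\gamma_p=[1/\xi\eta]$ for some $b\in\cO(U)$.

Over $U\m\{p\}$, the torsor with class $b\gamma_p$ has the affine total space
\[ T':=\{\xi u+\eta v=1\}\subset U\times\bC^2 .\]
Multiplication by $b$ defines a morphism from $T(L,\gamma)_{|U\m\{p\}}$ to $T'$. Its source and target are both affine over $U\m\{p\}$, so it is an affine morphism. Its source is therefore an affine variety.
\end{proof}

\subsection{Admissible bundles}

\begin{definition}\label{d:admissible}
We call an affine bundle $\pi:W\to Y^\circ$ of rank $2$ \textit{admissible} if:
\begin{enumerate}
\item[(i)] the canonical bundle of $W$ is trivial;
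\item[(ii)] $\pi$ has no section over any punctured neighbourhood of a point of $P$.
\end{enumerate}
\end{definition}

\begin{remark}\label{r:nosection}
Condition (ii) holds as soon as $\pi^{-1}(U\m P)$ is affine for some open set $U\supset P$. Indeed, a section over a punctured neighbourhood of $p$ would then extend to $p$, by normality of $Y$, and would give a point of $W$ lying over $p$.
\end{remark}

\section{Uniqueness of the total space}\label{s:unique}

We use the following theorem of Murthy \cite{Mu}: on a smooth irreducible affine surface which is birationally equivalent to a ruled surface, every vector bundle is the direct sum of a trivial bundle and a line bundle.

\begin{theorem}\label{t:unique}
Let $Y$ be a smooth affine rational surface and let $P\subset Y$ be finite. Then any two admissible bundles over $Y\m P$ have isomorphic total spaces.
\end{theorem}

\begin{proof}
Let $W=T(V,\alpha)$ be admissible. The canonical bundle of $W$ is the pull-back of $K\otimes(\det V)^{-1}$. The pull-back maps ${\rm Pic}\,Y\to{\rm Pic}\,Y^\circ\to{\rm Pic}\,W$ are isomorphisms, so $\det V\cong K$. By Murthy's theorem we may assume that $V=\cO_Y\oplus K$.

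We fix a generator of $K$ at each $p\in P$, independently of $W$. Then $\alpha=(\delta,\gamma)$ with $\delta,\gamma\in\bigoplus_pE_p$, and $(\delta_p,\gamma_p)\ne(0,0)$ for all $p$. We claim that the following two operations on $\alpha$ preserve the isomorphism class of the variety $T(V,\alpha)$.

\smallskip
\noindent
\textbf{(A)} \textit{Multiply each $(\delta_p,\gamma_p)$ by a matrix in $\SL_2(\cO_{Y,p})$, chosen independently for each $p$.}

Let $I$ be a power of the ideal of $P$ which kills $\alpha$. The result of the operation depends only on the matrices modulo $I$. The ring $\cO(Y)/I$ is a finite product of local rings, so $\SL_2(\cO(Y)/I)$ is generated by elementary matrices. Since $Y$ is affine, the off-diagonal entry of an elementary matrix lifts to a global section of $K$ or of $K^{-1}$. The operation is therefore induced by an automorphism of $V$, and such an automorphism does not change the total space of a torsor.

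\smallskip
\noindent
\textbf{(B)} \textit{If $\gamma_p\ne0$ for all $p$, replace $\delta$ by any other element.}

The variety $T(V,(\delta,\gamma))$ is the fibre product of $T(\cO_Y,\delta)$ and $T(K,\gamma)$ over $Y^\circ$. It is thus a torsor under the trivial line bundle on $T(K,\gamma)$. The latter is affine by Lemma \ref{l:affine}. Hence $T(V,(\delta,\gamma))\cong T(K,\gamma)\times\bC$, whatever $\delta$ is.

\smallskip
Now fix $\varepsilon\in\bigoplus_pE_p$ with all components nonzero. By (A) we may assume that all $\gamma_p$ are nonzero. The operations (B), (A) and (B) then lead from $(\delta,\gamma)$ to $(\varepsilon,\gamma)$, to $(-\gamma,\varepsilon)$, and to $(0,\varepsilon)$. The last class does not depend on $W$.
\end{proof}

\section{Surfaces with several lines at infinity}\label{s:surfaces}

From now on $\Sigma\subset\bC\m\{0\}$ is a set of $r\ge2$ elements, and $g(x):=\prod_{a\in\Sigma}(x-a)$.

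\subsection{The surfaces $Y_*$ and $Y_a$}\label{ss:surfaces}

Let $U_0=\bC^2$ have coordinates $(x,\lambda)$. We attach to it $r$ further planes $U_1,\ldots,U_r$, each with coordinates $(\mu,e)$. The open subset $\{\mu\ne0\}$ of each $U_j$ is identified with $\{\lambda\ne0\}\subset U_0$ by $\lambda=1/\mu$ and by one of the following formulas, in which $i\in\{1,\ldots,r\}$ and $a\in\Sigma$:
\[
({\rm I}_i)\ \ x=i\mu+\mu^2e,\qquad\quad ({\rm II})\ \ x=\mu^2+\mu^3e,\qquad\quad ({\rm III}_a)\ \ x=a+\mu+\mu^2e .
\]
No other identifications are made. The resulting scheme is the disjoint union of $U_0$ and of the $r$ lines $L_j:=\{\mu=0\}\subset U_j$, which we call the \textit{lines at infinity}.

\begin{definition}\label{d:surfaces}
We denote by $Y_*$ the surface with charts ${\rm I}_1,\ldots,{\rm I}_r$. For $a\in\Sigma$, we denote by $Y_a$ the surface with charts ${\rm I}_1,\ldots,{\rm I}_{r-2},{\rm II},{\rm III}_a$. In each of them we set
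\[ P:=\{(x,\lambda)=(b,b)\mid b\in\Sigma\}\subset U_0 .\]
\end{definition}

The function $x$ is regular on these surfaces. The zero set of $xg(x)$ consists of the lines at infinity and of the lines $\{x=b\}\subset U_0$, for $b\in\Sigma\cup\{0\}$. We call them the \textit{special curves}. The gluing formulas show that they are closed and pairwise disjoint.

\begin{lemma}\label{l:Yaffine}
The surfaces $Y_*$ and $Y_a$ are smooth, rational and affine.
\end{lemma}

\begin{proof}
Only affineness needs a proof. We first find a regular function $F$ which vanishes on $\{\lambda=0\}$ and is constant on each $L_j$, with pairwise distinct nonzero values $F_1,\ldots,F_r$.

On $Y_*$ we take $F=x\lambda$. On $Y_a$ the function $G:=x(x-a)\lambda$ is regular. Its values on the lines at infinity of the charts ${\rm I}_i$, ${\rm II}$ and ${\rm III}_a$ are $-ai$, $0$ and $a$ respectively, and these are distinct. The function
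\[ G':=x(x-a)^2\lambda^2\prod_{i=1}^{r-2}(G+ai)^2 \]
is regular too. It is constant on every line at infinity, and nonzero on that of chart ${\rm II}$. We take $F=G+\epsilon G'$ with $\epsilon\ne0$ small.

Set $F_0:=0$ and $\Phi_j:=\prod_{l\ne j}(F-F_l)$, where $0\le j,l\le r$. The functions $\Phi_j$ generate the unit ideal. The set $\{\Phi_j\ne0\}$ is contained in $U_j$, so it is a principal open subset of $U_j$ and is affine. The surface is therefore affine, by \cite[Ch.~II, Ex.~2.17]{Ha}.
\end{proof}

\subsection{A common admissible bundle}

\begin{proposition}\label{p:common}
Let $Y$ and $Y'$ be any two of the surfaces of Definition \ref{d:surfaces}. There is a variety $W$ which is the total space of an admissible bundle over $Y\m P$ and of an admissible bundle over $Y'\m P$.
\end{proposition}

\begin{proof}
We write $(x',\lambda)$ and $(\mu,e')$ for the coordinates in the charts of $Y'$. The gluing formulas of the $j$-th charts of $Y$ and $Y'$ have the form
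\begin{equation}\label{eq:glue}
 x=\varphi_j(\mu)+\mu^{k_j}e,\qquad x'=\varphi'_j(\mu)+\mu^{k'_j}e' ,
\end{equation}
where $\varphi_j,\varphi'_j$ are polynomials and $k_j,k'_j\in\{2,3\}$.

Let $W_0\subset\bC^6$, with coordinates $(\lambda,x,x',v,u_1,u_2)$, be the smooth affine variety given by:
\begin{equation}\label{eq:W0}
 x'-x=g(\lambda)u_1,\qquad (x-\lambda)v-g(\lambda)u_2=1 .
\end{equation}
The common zero set of $x-\lambda$ and $g(\lambda)$ in $U_0$ is $P$. Hence $(x,\lambda):W_0\to U_0\m P$ is an affine bundle of rank $2$, and $(x',v)$ are affine fibre coordinates where $g(\lambda)\ne0$. The second equation can be rewritten as
\[ (x'-\lambda)v-g(\lambda)(u_2+u_1v)=1 .\]
Using $u_2+u_1v$ as a new coordinate, we see that $(x',\lambda):W_0\to U_0\m P$ is also an affine bundle of rank $2$, with affine fibre coordinates $(x,v)$ where $g(\lambda)\ne0$.

Let $\tilde g(\mu):=\mu^rg(1/\mu)$, so that $\tilde g(0)=1$. For $1\le j\le r$, let
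\[ W_j:=\{(\mu,e,e',v_j)\in\bC^4\mid\tilde g(\mu)\ne0\}. \]
We identify $\{\mu\ne0\}\subset W_j$ with $\{\lambda g(\lambda)\ne0\}\subset W_0$ by $\lambda=1/\mu$, by \eqref{eq:glue}, and by
\[ v=\mu^{N_j}v_j,\qquad N_j:=2-k_j-k'_j-2r .\]
Let $W$ be the result of these gluings. The charts $(\mu,e):W_j\to U_j\cap\{\tilde g\ne0\}$ extend the first projection of $W_0$. Their fibre coordinates $(e',v_j)$ are affine-linear in $(x',v)$, so $W\to Y\m P$ is an affine bundle. In the same way $W\to Y'\m P$ is an affine bundle. Both satisfy condition (ii), by Remark \ref{r:nosection} applied to $W_0$.

It remains to check condition (i). The form
\[ \omega:=\frac{d\lambda\wedge dx\wedge dx'\wedge dv}{g(\lambda)^2} \]
is, up to sign, the Poincar\'e residue form of the complete intersection \eqref{eq:W0}. It therefore has no zeros or poles on $W_0$. On $W_j$, our choice of $N_j$ gives
\[ \omega=-\mu^{-2+k_j+k'_j+N_j+2r}\,\frac{d\mu\wedge de\wedge de'\wedge dv_j}{\tilde g(\mu)^2}=-\frac{d\mu\wedge de\wedge de'\wedge dv_j}{\tilde g(\mu)^2}. \]
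Thus $\omega$ trivializes the canonical bundle of $W$.
\end{proof}

\section{Atypical values and isomorphic fibres}\label{s:main}

\begin{definition}
A value $t_0$ of a polynomial $f:\bC^n\to\bC$ is \textit{typical} if $f$ is a trivial topological fibration over some disk around $t_0$. The \textit{bifurcation set} $B(f)$ consists of the remaining, \textit{atypical}, values.
\end{definition}

\subsection{The polynomials}\label{ss:construction}

We keep $\Sigma$, $r$ and $g$ as in \S\ref{s:surfaces}. By the Riemann existence theorem, there is a polynomial $h(z)$ of degree $r+1$ whose set of critical values is $\Sigma$, see \cite{Th}. The equation $h(z)=t$ then has $r+1$ simple roots if $t\notin\Sigma$. If $t\in\Sigma$, it has one double root and $r-1\ge1$ simple roots.

We choose a polynomial $k(x)$ which vanishes on $\Sigma$ and satisfies $k\equiv1$ modulo $x^2$, and we define:
\begin{equation}\label{eq:f}
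\begin{aligned}
 q(x,z)&:=x+k(x)h(z)+(1-k(x))z,\\
 f(x,y,z,v)&:=q(x,z)+x^2\bigl(z^2v+g(x)y\bigr).
\end{aligned}
\end{equation}
For $n\ge4$, we denote by $f_n:\bC^n\to\bC$ the polynomial $f$ regarded as a function of $n$ variables.

\begin{theorem}\label{t:main}
The polynomial $f_n$ has no critical points. Moreover:
\begin{enumerate}
\item[(a)] {\rm\textbf{(Isomorphic fibres)}} If $n\ge5$, then all the fibres $f_n^{-1}(t)$, $t\in\bC$, are isomorphic as algebraic varieties.
\smallskip
\item[(b)] {\rm\textbf{(Bifurcation set)}} $B(f_n)=\Sigma$ for every $n\ge4$.
\end{enumerate}
\end{theorem}

The assumption $0\notin\Sigma$ is no restriction, since one can add a constant to $f_n$.

\subsection{Consequences}

\begin{corollary}\label{c:invariants}
For $n\ge5$, the isomorphism classes of the fibres of a polynomial submersion $\bC^n\to\bC$ do not determine which of its values are atypical. For $n=4$, the homotopy types of the fibres do not determine this.
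\end{corollary}

\begin{proof}
For $n\ge5$, the polynomials $f_n$ and $f_n+1$ have isomorphic fibres over every value, and their bifurcation sets $\Sigma$ and $\Sigma+1$ differ. For $n=4$ we use in addition that $f_5^{-1}(t)=f_4^{-1}(t)\times\bC$.
\end{proof}

\begin{example}
For $\Sigma=\{1,-1\}$ we may take $h=4z^3-3z$ and $k=1-x^2$. Then $f_5$ is the polynomial \eqref{eq:example}.
\end{example}

\begin{remark}
The isomorphisms in Theorem \ref{t:main}(a) cannot all be induced by automorphisms of $\bC^n$. Suppose that a polynomial automorphism $\psi$ carries $f_n^{-1}(t)$ onto $f_n^{-1}(t')$. Both fibres are reduced, so $f_n\circ\psi-t'=c(f_n-t)$ for some constant $c\ne0$. Hence $t$ is typical if and only if $t'$ is. The atypical values are thus detected by the embeddings of the fibres in $\bC^n$.
\end{remark}

\section{Proof of Theorem \ref{t:main}}

We use two descriptions of $f$, both immediate from \eqref{eq:f}. Writing $q=x+h(z)+x^2q_2(x,z)$, we have:
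\begin{equation}\label{eq:at0}
 f=h(z)+x+x^2w,\qquad\mbox{where } w:=q_2(x,z)+z^2v+g(x)y,
\end{equation}
and, for $a\in\Sigma$:
\begin{equation}\label{eq:ata}
 f_{|x=a}=a+z+a^2z^2v .
\end{equation}
Since $\partial f/\partial y=x^2g(x)$, a critical point must have $x=0$ or $x\in\Sigma$. In the first case $\partial f/\partial x=1$. In the second case the function \eqref{eq:ata} has no critical point. Hence $f$ is a submersion.

\subsection{Proof of (a).}

It is enough to treat $n=5$. By Lemma \ref{l:Yaffine}, Theorem \ref{t:unique} applies to the surfaces $Y_*$ and $Y_a$. Together with Proposition \ref{p:common}, it shows that all admissible bundles over the surfaces $Y_*\m P$ and $Y_a\m P$ have isomorphic total spaces. Part (a) therefore follows from the next statement.

\begin{proposition}\label{p:fibre}
Let $t\in\bC$. Set $Y:=Y_*$ if $t\notin\Sigma$, and $Y:=Y_t$ if $t\in\Sigma$. Then $f_5^{-1}(t)$ is the total space of an admissible bundle over $Y\m P$.
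\end{proposition}

\begin{proof}
Let $X:=f^{-1}(t)\subset\bC^4$, so that $f_5^{-1}(t)=X\times\bC$, and let $s$ be the coordinate on the last factor. The variety $X\times\bC$ is a smooth hypersurface of $\bC^5$, so it is affine with trivial canonical bundle. By Remark \ref{r:nosection}, it suffices to make it an affine bundle of rank $2$ over $Y\m P$.

\smallskip
\noindent
\textbf{Step 1. The special divisors.}
Where $xg(x)\ne0$, the functions $(x,z,v)$ are coordinates on $X$. The set $\{xg(x)=0\}\subset X$ is the disjoint union of the following divisors, which we call \textit{special}.
\begin{itemize}
\item For each root $\rho$ of $h(z)=t$, the divisor $A_\rho:=\{x=0,\ z=\rho\}$. Since $g(0)\ne0$, it is a plane with coordinates $(w,v)$.
\item For each $a\in\Sigma$, the divisor $H_a:=\{x=a,\ z\ne0,\ v=\theta(z)\}$, where
\[ \theta(z):=\frac{t-a-z}{a^2z^2}. \]
It has coordinates $(z,y)\in\bC^*\times\bC$.
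\item If $t\in\Sigma$, the divisor $E:=\{x=t,\ z=0\}$, a plane with coordinates $(v,y)$.
\end{itemize}

We match the special divisors $D$ bijectively with the special curves $C_D$ of $Y$. Choose a simple root $\rho_0$, and match $A_{\rho_0}$ with the line $\{x=0\}\subset U_0$. Match $H_a$ with the line $\{x=a\}\subset U_0$. There remain $r$ simple roots if $t\notin\Sigma$, and $r-2$ if $t\in\Sigma$. We match their divisors with the lines at infinity of the charts ${\rm I}_i$. If $t\in\Sigma$, we match the divisor of the double root with the line at infinity of chart ${\rm II}$, and $E$ with that of chart ${\rm III}_t$.

For a root $\rho$ of multiplicity $m\in\{1,2\}$, we let $\zeta$ be a nonzero constant multiple of $z-\rho$. By \eqref{eq:at0}, the equation of $X$ takes the form:
\begin{equation}\label{eq:zeta}
 x(1+xw)=c\,\zeta^m+c_1\zeta^{m+1}+c_2\zeta^{m+2}+\cdots
\end{equation}
with constant coefficients. We choose the multiple so that $c=i$ if $\rho$ is matched with chart ${\rm I}_i$, and $c=1$ otherwise. By \eqref{eq:zeta}, the function $\zeta$ is a local equation of $A_\rho$ in $X$.

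\smallskip
\noindent
\textbf{Step 2. The projection.}
To each special divisor $D$ we attach a rational function $\Lambda_D$:
\[
\Lambda_{A_{\rho_0}}:=0,\qquad \Lambda_{A_\rho}:=\frac1\zeta\ \ (\rho\ne\rho_0),\qquad \Lambda_{H_a}:=a+z,\qquad \Lambda_E:=\frac1{x-t}+v .
\]
Near $D$, the function $\Lambda_D/g(x)$ has no poles outside $D$. The special divisors are disjoint and $H^1(X,\cO_X)=0$, so the corresponding additive Cousin problem has a solution. That is, there is a rational function $\Theta$ on $X$, regular outside the special divisors, such that $\Theta-\Lambda_D/g(x)$ is regular near $D$ for every $D$. We define on $X\times\bC$:
\[ \lambda:=g(x)(s+\Theta). \]
Near $D\times\bC$ we then have:
\begin{equation}\label{eq:lambda}
 \lambda=\Lambda_D+g(x)\,s_D ,
\end{equation}
where $s_D-s$ is a function on $X$ which is regular near $D$. We use $s_D$ in place of $s$ as the last coordinate on $D\times\bC$.

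Let $\pi$ be the rational map $(x,\lambda)$ from $X\times\bC$ to $Y$. Where $xg(x)\ne0$, the functions $(x,\lambda,z,v)$ are coordinates on $X\times\bC$. On this open set, $\pi$ is a trivial bundle over the complement of the special curves, with fibre coordinates $(z,v)$.

We shall prove the following for each special divisor $D$.

\smallskip
\noindent
$(*)$ \textit{The map $\pi$ is regular near $D\times\bC$ and sends it into $C_D\m P$. There are functions $u_1,u_2$, regular near $D\times\bC$, such that
\[ (\pi,u_1,u_2):D\times\bC\to(C_D\m P)\times\bC^2 \]
is bijective. For some neighbourhood $N$ of $C_D\m P$ in $Y\m P$, the pair $(u_1,u_2)$ is obtained from $(z,v)$ by an affine-linear transformation which is regular and invertible over $N\m C_D$.}
\smallskip

This implies the proposition. Indeed, $\pi$ is then a morphism to $Y\m P$. After shrinking $N$ so that it meets no other special curve, $(\pi,u_1,u_2):\pi^{-1}(N)\to N\times\bC^2$ is a bijective morphism of smooth complex varieties, hence an isomorphism. The transition functions between these trivializations and $(z,v)$ are affine-linear.

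\smallskip
\noindent
\textbf{Step 3. Proof of $(*)$.}
In each of the five cases, the last sentence of $(*)$ is evident from the formulas for $u_1$ and $u_2$. The symbol $O(\cdot)$ denotes a multiple by a function which is regular near $D\times\bC$.

\smallskip
\noindent
\textit{Case 1: $D=A_{\rho_0}$.} Here $\lambda=g(x)s_D$ is regular. We take
\[ u_1:=\frac{\zeta-x}{x^2},\qquad u_2:=v. \]
By \eqref{eq:zeta}, $\zeta/x$ is a unit equal to $1$ on $D$, and $\zeta-x=x^2w-c_1\zeta^2+O(\zeta^3)$. Thus $u_1$ is regular, and on $D\times\bC$ we have $(\lambda,u_1,u_2)=(g(0)s_D,\ w-c_1,\ v)$. This is a bijection onto $\bC^3$.

\smallskip
In the next two cases $D=A_\rho$ with $\rho\ne\rho_0$. We set $\sigma:=g(x)s_D$, so that $(w,v,\sigma)$ are coordinates on $D\times\bC$. By \eqref{eq:lambda}, the function $\mu=1/\lambda=\zeta/(1+\zeta\sigma)$ is a local equation of $D\times\bC$, and:
\begin{equation}\label{eq:mu}
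 \zeta=\mu+\sigma\mu^2+\sigma^2\mu^3+O(\mu^4).
\end{equation}

\smallskip
\noindent
\textit{Case 2: $\rho$ is a simple root, matched with chart ${\rm I}_i$.} From \eqref{eq:zeta} and \eqref{eq:mu}, with $c=i$, we get
\[ x=c\zeta+(c_1-c^2w)\zeta^2+O(\zeta^3)=c\mu+(c\sigma+c_1-c^2w)\mu^2+O(\mu^3). \]
The chart coordinate $e=(x-c\mu)/\mu^2$ is therefore regular, and so is $\pi$. We take
\[ u_1:=\frac{\zeta-\mu}{\mu^2},\qquad u_2:=v. \]
On $D\times\bC$ we have $(e,u_1,u_2)=(c\sigma+c_1-c^2w,\ \sigma,\ v)$, a bijection onto $\bC^3$.

\smallskip
\noindent
\textit{Case 3: $\rho$ is the double root.} Now \eqref{eq:zeta} gives $x=\zeta^2+c_1\zeta^3+(c_2-w)\zeta^4+O(\zeta^5)$. Substituting \eqref{eq:mu}, we find for the coordinate of chart ${\rm II}$:
\[ e=\frac{x-\mu^2}{\mu^3}=2\sigma+c_1+(3\sigma^2+3c_1\sigma+c_2-w)\mu+O(\mu^2). \]
Hence $\pi$ is regular. We take
\[ u_1:=\frac{\zeta-\mu-\frac12(e-c_1)\mu^2}{\mu^3},\qquad u_2:=v. \]
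By \eqref{eq:mu} and the formula for $e$, the function $u_1$ is regular, and on $D\times\bC$:
\[ (e,u_1,u_2)=\Bigl(2\sigma+c_1,\ \tfrac12(w-\sigma^2-3c_1\sigma-c_2),\ v\Bigr). \]
This is again a bijection onto $\bC^3$.

\smallskip
\noindent
\textit{Case 4: $D=H_a$.} Here $\lambda=a+z+g(x)s_D$ is regular. Since $z\ne0$ on $D$, the image of $D\times\bC$ lies in $\{x=a,\ \lambda\ne a\}=C_D\m P$. We take
\[ u_1:=\frac{\lambda-a-z}{g(x)}=s_D,\qquad u_2:=\frac{v-\theta(\lambda-a)}{g(x)}. \]
Since $q(a,z)=a+z$, the equation of $X$ near $D$ reads
\[ v=\frac{t-q(x,z)}{x^2z^2}-\frac{g(x)y}{z^2}=\theta(z)+g(x)\Bigl(\beta(x,z)-\frac{y}{z^2}\Bigr), \]
with $\beta$ regular along $\{x=a,\ z\ne0\}$. Moreover,
\[ \theta(\lambda-a)=\theta(z)+g(x)\theta'(z)s_D+O(g(x)^2). \]
Thus $u_2$ is regular, and on $D\times\bC$:
\[ (\lambda,u_1,u_2)=\Bigl(a+z,\ s_D,\ \beta(a,z)-\frac{y}{z^2}-\theta'(z)s_D\Bigr). \]
This is a bijection onto $(\bC\m\{a\})\times\bC^2$.

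\smallskip
\noindent
\textit{Case 5: $D=E$.} Set $\xi:=x-t$ and $\sigma:=v+g(x)s_D$, so that $\lambda=1/\xi+\sigma$. As in \eqref{eq:mu}, the function $\mu=1/\lambda$ is regular and $\xi=\mu+\sigma\mu^2+O(\mu^3)$. The coordinate $e=(\xi-\mu)/\mu^2$ of chart ${\rm III}_t$ is therefore regular, and so is $\pi$. We take
\[ u_1:=\frac{z}{\xi},\qquad u_2:=\frac{\lambda-1/\xi-v}{g(x)}=s_D. \]
Write $q(x,z)=t+z+\xi q_1(x,z)$ and $g(x)=\xi g_1(x)$, where $g_1(t)\ne0$. The equation of $X$ becomes
\[ z(1+x^2zv)=-\xi\bigl(q_1(x,z)+x^2g_1(x)y\bigr). \]
Thus $u_1$ is regular, and on $D\times\bC$ we have $(e,u_1,u_2)=(v,\ -q_1(t,0)-t^2g_1(t)y,\ s_D)$. As $t\ne0$, this is a bijection onto $\bC^3$.
\end{proof}

\subsection{Proof of (b).}

We write $X_t:=f^{-1}(t)\subset\bC^4$.

Let us first show that the values outside $\Sigma$ are typical. It is enough to do this for $f=f_4$. Let $\Delta$ be a disk disjoint from $\Sigma$, and let
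\[ \cS:=\{(t,x,z,w)\in\Delta\times\bC^3\mid h(z)+x+x^2w=t\},\qquad \cS^\circ:=\cS\m\{z=g(x)=0\}. \]
Formula \eqref{eq:at0} defines a map $f^{-1}(\Delta)\to\cS$. It takes values in $\cS^\circ$, because $z=g(x)=0$ forces $f\in\Sigma$, by \eqref{eq:ata}. Its fibres are given by the linear equation $z^2v+g(x)y=w-q_2(x,z)$ in $(v,y)$. Hence $f^{-1}(\Delta)$ is an affine line bundle over $\cS^\circ$.

Let $\rho_0(t),\ldots,\rho_r(t)$ be the roots of $h(z)=t$, which are holomorphic on $\Delta$. The computation of Case 1 shows that $\cS$ is the union of $r+1$ charts $\Delta\times\bC^2$, with coordinates $(t,x,u)$ given by
\[ z=\rho_j(t)-\frac{x}{h'(\rho_j(t))}+x^2u . \]
Consequently $\cS$ is obtained from $\Delta\times\bP^1\times\bP^1$ as follows. We blow up the $r+1$ disjoint sections $\{x=0,\ z=\rho_j(t)\}$. In each exceptional divisor we then blow up the section $(z-\rho_j)/x=-1/h'(\rho_j)$, which is disjoint from the strict transform of $\{x=0\}$. Finally we remove the two divisors at infinity, the strict transform of $\{x=0\}$, and the strict transforms of the first exceptional divisors.

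Thus $\cS^\circ$ is the complement, in a smooth proper family over $\Delta$, of a relative normal crossing divisor and of $r$ sections which are disjoint from it and from each other. By the relative version of Ehresmann's theorem, $\cS^\circ\to\Delta$ is a trivial fibration. A fibre bundle over the product of a manifold with $\Delta$ is pulled back from that manifold. It follows that $f$ is topologically trivial over $\Delta$.

\smallskip
Let us now show that every $a\in\Sigma$ is atypical. For $t\notin\Sigma$ we consider the disjoint smooth divisors $A_\rho\subset X_t$ and the Gysin sequence:
\[ H^1(X_t\m\{x=0\};\bZ)\longrightarrow\bigoplus_\rho\bZ\,A_\rho\longrightarrow H^2(X_t;\bZ). \]
By the above description, $X_t\m\{x=0\}$ is an affine line bundle over $\bC^*\times\bC$ with $r$ points removed. Its first cohomology group is therefore generated by the class of the unit $x$. Since $x$ vanishes to order one along each $A_\rho$, this class maps to $\sum_\rho A_\rho$. It follows that
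\begin{equation}\label{eq:distinct}
 [A_\rho]\ne[A_{\rho'}]\ \mbox{ in } H^2(X_t;\bZ)\quad\mbox{whenever }\rho\ne\rho'.
\end{equation}

Suppose that $f_n$ is trivial over a disk $\Delta$ centered at $a$, which we may take to contain no other point of $\Sigma$. Restriction then identifies all the groups
\[ H^2(X_t;\bZ)=H^2(f_n^{-1}(t);\bZ),\qquad t\in\Delta, \]
with $H^2(f_n^{-1}(\Delta);\bZ)$. Let $\rho(t)$ be a branch of the roots over a small disk $\Delta'\subset\Delta\m\{a\}$. The classes $[A_{\rho(t)}]$ are the restrictions of the class of the smooth divisor $\{x=0,\ z=\rho(f_n)\}\subset f_n^{-1}(\Delta')$, which is transverse to the fibres. Under our identification, $[A_{\rho(t)}]$ is therefore locally constant in $t$.

Analytic continuation once around $a$ exchanges the two roots which merge at $t=a$. The corresponding classes must then be equal, which contradicts \eqref{eq:distinct}. Hence $a\in B(f_n)$.
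\fin

\begin{thebibliography}{KoR}

\bibitem[Br]{Br} S.A. Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. 92 (1988), 217--241.

\bibitem[Da]{Da} W. Danielewski, \emph{On a cancellation problem and automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem[DF]{DF} A. Dubouloz, D.R. Finston, \emph{On exotic affine 3-spheres}, J. Algebraic Geom. 23 (2014), 445--469.

\bibitem[EH]{EH} B. El Hilany, \emph{Around the topological classification problem of polynomial maps: a survey}, arXiv:2501.03828.

\bibitem[FR]{FR} L. Fantini, M. Raibaut, \emph{Motivic and analytic nearby fibers at infinity and bifurcation sets}, arXiv:1810.06253.

\bibitem[Fi]{Fi} K.-H. Fieseler, \emph{On complex affine surfaces with $\bC^+$-action}, Comment. Math. Helv. 69 (1994), 5--27.

\bibitem[FG]{FG} W. Fischer, H. Grauert, \emph{Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 89--94.

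\bibitem[GD]{GD} M.H. Gizatullin, V.I. Danilov, \emph{Automorphisms of affine surfaces. II}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 54--103.

\bibitem[HL]{HL} H\`a Huy Vui, L\^e D\~ung Tr\'ang, \emph{Sur la topologie des polyn\^omes complexes}, Acta Math. Vietnam. 9 (1984), 21--32.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[JT]{JT} C. Joi\c ta, M. Tib\u ar, \emph{Bifurcation set of multi-parameter families of complex curves}, J. Topol. 11 (2018), 739--751.

\bibitem[Ka]{Ka} S. Kaliman, \emph{Polynomials with general $\bC^2$-fibers are variables}, Pacific J. Math. 203 (2002), 161--190.

\bibitem[KoR]{KoR} M. Koras, P. Russell, \emph{Contractible threefolds and $\bC^*$-actions on $\bC^3$}, J. Algebraic Geom. 6 (1997), 671--695.

\bibitem[KR]{KR} H. Kraft, P. Russell, \emph{Families of group actions, generic isotriviality, and linearization}, Transform. Groups 19 (2014), 779--792.

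\bibitem[Me]{Me} G. Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. 354 (2002), 3771--3787.

\bibitem[Mu]{Mu} M.P. Murthy, \emph{Vector bundles over affine surfaces birationally equivalent to a ruled surface}, Ann. of Math. 89 (1969), 242--253.

\bibitem[Pa]{Pa} A. Parusi\'nski, \emph{On the bifurcation set of complex polynomial with isolated singularities at infinity}, Compositio Math. 97 (1995), 369--384.

\bibitem[ST]{ST} D. Siersma, M. Tib\u ar, \emph{Singularities at infinity and their vanishing cycles}, Duke Math. J. 80 (1995), 771--783.

\bibitem[Su]{Su} M. Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\bC^2$}, J. Math. Soc. Japan 26 (1974), 241--257.

\bibitem[Th]{Th} R. Thom, \emph{L'\'equivalence d'une fonction diff\'erentiable et d'un polyn\^ome}, Topology 3, suppl. 2 (1965), 297--307.

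\end{thebibliography}

\end{document}
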